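# Chord distribution functions of random media beyond the independent interval approximation: A convergent hierarchy of renewal equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a sequence of semi-analytic approximations to the chord distribution functions of level-cut Gaussian random fields, and prove that it converges to the exact result. Each member is a finite system of renewal equations whose kernel is a two-point crossing function known in closed form. The lowest member is an independent interval approximation. The higher ones account for correlations between chords by weighting each crossing with polynomials in the slope and other values of the field. Every member gives a rigorous upper bound on the lineal-path function, and these bounds converge uniformly over all lengths. Three-point functions supply convergent lower bounds, so the error can be certified. The only hypothesis on the field is that it has a spectral density with a finite moment of some order greater than two. The results hold at every threshold, and for two-cut, intersection and union models.

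## I. Introduction

The chord-length distributions of a two-phase material record how far a straight line runs before it meets the interface. They are easily measured on a section, they detect features that the two-point correlation function misses, and they are used to build and test three-dimensional models of microstructure [1–3]. Since they depend on whole segments and not on a few points, they can seldom be calculated for a given model.

In a widely used class of models, phase 1 is the region where a Gaussian random field lies below a threshold. Finding the chord functions is then Rice's first-passage problem [4]. Roberts and Torquato [1] treated successive chords as independent, extending earlier work of McFadden [5] and of Refs. [6,7]. This independent interval approximation (IIA) expresses the chord functions through the two-point function $S_{11}$ and the surface-void function $S_{c1}$. They found it accurate for wide-band fields. For a narrow-band field it failed beyond one wavelength and became negative.

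Later work has not brought the approximation under control. Sire [8] studied it in detail at arbitrary thresholds, and described it as "an uncontrolled approximation which seems almost impossible to improve systematically." Lindgren, Podgórski and Rychlik [9] noted the lack of a rigorous error estimate, and showed that the IIA need not define a probability distribution. Bengtsson and Podgórski [10] gave conditions under which a version of it does.

Exact representations exist, but they are of unbounded dimension. Rice's series involves crossing functions of every order, and its general convergence theory assumes infinitely differentiable paths and a fixed interval [11, Chap. 5]. The Durbin–Rychlik formula [12] is an expectation over the whole path. It is evaluated by high-dimensional numerical integration, with a dimension that increases with the chord length and the required accuracy [9,13]. Rice formulas were applied to chord functions in Ref. [14].

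Here we show that two-point functions are enough, provided that the crossings carry weights. In Secs. II and III we derive an exact renewal equation and project it on a finite set of weights. In Sec. IV we obtain bounds and prove convergence for general stationary media. Sections V and VI verify the hypotheses for Gaussian models and give the kernels, and Sec. VII treats the quantities measured in practice.

Several ingredients are classical. Scalar renewal equations for crossings are used in reliability theory [15]. Galerkin projection has been applied to first-passage statistics of Markov processes [16]. Our upper bound is a weighted second-moment bound [17], in the spirit of the outcrossing bounds of Ref. [18] and of Doi's variational bounds for porous media [19]. To our knowledge the hierarchy, its error identity and its convergence without any Markov property are new.

## II. Chord distribution functions

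Let $\omega$ be a realization of the medium along a line, and let $\omega_t$ be the same realization with the origin moved to $t$. The medium is stationary, and $E$ denotes the ensemble average. The indicator $I(x)$ of phase 1 is taken to be right-continuous, and $\phi_1=E\,I(x)$. We assume that all chords are finite, and that the number of interface points in a bounded interval has a finite second moment. Their number per unit length is $n_c$, and we write $\nu=n_c/2$.

Let $P_1(z)$ be the fraction of phase 1 chords longer than $z$, so that the chord function is $p_1=-P_1'$. The lineal-path function $L_1(z)$ is the probability that $[0,z]$ lies in phase 1. It tends to zero as $z\to\infty$, and satisfies [2]

$$L_1(z)=\phi_1-\nu\int_0^z P_1(x)\,dx. \tag{1}$$

Results for phase 2 follow by exchanging the labels.

We call the left and right ends of phase 1 chords down- and up-crossings. The symbol $\Xi$ denotes either the set of all crossings or the set of down-crossings; everything below holds for both choices. A *mark* is a function $f(\omega)$ of the realization as seen from a point of $\Xi$. Examples are the indicators $\chi_d$ and $\chi_u$ of the two kinds of crossing, and the slope of an underlying field. The interface (Palm) average and scalar product are

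$$\langle f\rangle=E\sum_{t\in\Xi\cap(0,1]}f(\omega_t),\qquad (f,h)=\langle fh\rangle,\qquad \|f\|^2=(f,f). \tag{2}$$

Campbell's formula [20] states that, for nonnegative or integrable $h$,

$$E\sum_{t\in\Xi}h(t,\omega_t)=\int\langle h(t,\cdot)\rangle\,dt. \tag{3}$$

A mark is *admissible* if

$$E\Big(\sum_{t\in\Xi\cap(0,1]}|f(\omega_t)|\Big)^2<\infty. \tag{4}$$

Bounded marks are admissible.

The mark we wish to know is $G(z)$. It equals one if the origin is the left end of a phase 1 chord longer than $z$, and zero otherwise. Because $G^2=G=\chi_dG$, the chord distribution can be read from it in two ways:

$$\nu P_1(z)=(\chi_d,G(z))=\|G(z)\|^2. \tag{5}$$

## III. Renewal equations for correlated intervals

For a family of marks $\Phi(z)$, $z\ge0$, define

$$(A\Phi)(z,\omega)=\sum_{t\in\Xi\cap[0,z]}\Phi(z-t,\omega_t). \tag{6}$$

Suppose that the origin belongs to $\Xi$. If $z$ is in phase 1, it lies on exactly one phase 1 chord, and that chord begins in $[0,z]$. If $z$ is in phase 2, it lies on none. Hence

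$$AG=I \tag{7}$$

in every realization. No independence has been assumed.

Choose linearly independent admissible marks $f_i$, finite in number, and let $V$ be their span. A *trial function* is $\Phi(z)=\sum_i c_i(z)f_i$ with locally bounded measurable coefficients. We determine the trial function $G_V$ by requiring the residual $r=AG_V-I$ to be orthogonal to $V$ at every $z$. This gives the matrix renewal equation

$$M\,c(z)+\int_0^z K(x)\,c(z-x)\,dx=B(z), \tag{8}$$

where

$$M_{ij}=(f_i,f_j),\qquad K_{ij}(x)\,dx=\Big\langle f_i(\omega)\sum_{t\in\Xi\cap dx}f_j(\omega_t)\Big\rangle,\qquad B_i(z)=(f_i,I(z)). \tag{9}$$

The kernel is a weighted crossing-crossing correlation function, and $B$ is a weighted surface-void function. If the kernel has no density, it is read as a measure on $(0,\infty)$.

By Eq. (4) and the Schwarz inequality, $|K|$ has finite mass on bounded intervals. The map $c\mapsto M^{-1}(B-K*c)$ is therefore a contraction in the norm $\sup_{x\le z}e^{-\lambda x}|c(x)|$ for large $\lambda$. Thus Eq. (8) has exactly one locally bounded solution. Following Eq. (5), we form two estimates of $P_1$:

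$$P_V(z)=\nu^{-1}(\chi_d,G_V(z)),\qquad Q_V(z)=\nu^{-1}\|G_V(z)\|^2=\nu^{-1}c^TMc. \tag{10}$$

It is useful to see how the earlier approximations arise. Let $R_{ab}(x)$ be the density of crossings of kind $b$ at distance $x$ from a crossing of kind $a$. Let $R_{a1}(x)$ be the corresponding probability of phase 1. With hats denoting Laplace transforms, counting entries and exits gives

$$s\hat R_{d1}=1+\hat R_{dd}-\hat R_{du},\qquad s\hat R_{u1}=\hat R_{ud}-\hat R_{uu}.$$

For the single mark $\chi_d$, Eq. (8) becomes $P_V+R_{dd}*P_V=R_{d1}$. This is the reflected form of the independent interval equation of reliability theory [1,15]. For the two marks $\chi_d,\chi_u$, the estimate $1-s\hat P_V$ of $\hat p_1$ is

$$\frac{\hat R_{du}}{(1+\hat R_{dd})(1+\hat R_{uu})-\hat R_{du}\hat R_{ud}}. \tag{11}$$

For isotropic media $R_{dd}=R_{uu}$. Also $S_{11}'=\nu(R_{u1}-R_{d1})$ and $S_{c1}=\nu(R_{u1}+R_{d1})$. Equation (11) then depends only on $S_{11}$, $S_{c1}$ and the crossing-crossing function $S_{cc}$ of Ref. [1].

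If instead we insert $P(z)\chi_d$ into Eq. (7) and average against $\chi_d-\chi_u$, we find

$$1-s\hat P=\frac{1-s\hat R_{d1}}{1-s\hat R_{u1}}=\frac{n_c-s(\hat S_{c1}-s\hat S_{11}+\phi_1)}{n_c-s(\hat S_{c1}+s\hat S_{11}-\phi_1)}. \tag{12}$$

This is the formula of Roberts and Torquato. It is therefore a one-term truncation of the exact equation (7).

The estimate $P_V$ is exact for independent intervals, and more generally whenever the crossings form a Markov renewal process with finitely many types whose indicators span $V$. To see this, let $\bar G$ be the conditional mean of $G$ given the type. In $(f_i,A(G-\bar G))$, condition the term belonging to each crossing on the types and positions up to that crossing. Every term has mean zero, so $\bar G$ solves Eq. (8), and $P_V=P_1$.

## IV. Bounds and convergence

We now leave the origin at an arbitrary point of the medium. Let $\Phi$ be a trial function, or $G$, or a difference of the two, and put

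$$C_\Phi(z)=\sum_{t\in\Xi\cap(0,z]}\Phi(z-t,\omega_t). \tag{13}$$

As in Eq. (7), $C_G(z)=I(z)$ if $\Xi$ meets $(0,z]$, and $C_G(z)=0$ otherwise. Consequently $EC_G=EC_G^2=\phi_1-L_1(z)$, and $C_\Phi C_G=C_\Phi I(z)$.

For any finite sequence,

$$\Big(\sum_k a_k\Big)^2=\sum_k a_k\Big(2\sum_{l\ge k}a_l-a_k\Big).$$

When this is applied to Eq. (13), the inner sum is $(A\Phi)(z-t,\omega_t)$. Campbell's formula gives

$$E\,C_\Phi^2=\int_0^z\big[2(\Phi,A\Phi)-\|\Phi\|^2\big]dx,\qquad E\,C_\Phi C_G=\int_0^z(\Phi,I)\,dx. \tag{14}$$

Expanding $E(C_\Phi-C_G)^2$, we obtain the upper bound

$$L^+(z;\Phi):=\phi_1+\int_0^z\big[2(\Phi,A\Phi-I)-\|\Phi\|^2\big]dx=L_1(z)+E(C_\Phi-C_G)^2. \tag{15}$$

For a lower bound, sum $(I-A\Phi+\Phi)^2(z-t,\omega_t)$ over $t\in\Xi\cap(0,z]$. At the last point of this set $A\Phi=\Phi$, so that term equals $I(z)$. The sum is therefore at least $C_G(z)$. Averaging gives

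$$L^-(z;\Phi):=\phi_1-\int_0^z\|I-A\Phi+\Phi\|^2dx\le L_1(z). \tag{16}$$

Both bounds are equalities at $\Phi=G$. The upper one involves two-point functions only. The lower one involves the origin and at most two further points; if its integral diverges, it is trivial.

For $\Phi=G_V$ the orthogonality $(G_V,r)=0$ simplifies both expressions, and we have the following.

**Theorem 1.** *For every medium as in Sec. II, every $V$ and every $z$,*

$$L_1(z)=\phi_1-\nu\int_0^zQ_V\,dx-e_V(z),\qquad e_V(z):=E\big(C_{G_V}-C_G\big)^2, \tag{17}$$

*and $0\le e_V(z)\le\int_0^z\|r\|^2dx$.*

In particular $e_V\le1$ and $\int_0^\infty\|G_V\|^2dz\le\phi_1$. No truncation can therefore have an exponentially growing solution. With the two marks $\chi_d,\chi_u$, Theorem 1 bounds the lineal-path function of any isotropic medium in terms of $S_{11}$, $S_{c1}$ and $S_{cc}$.

Next consider increasing spaces $V_0\subset V_1\subset\cdots$, and write $G_n,P_n,Q_n,r_n,e_n$ for the corresponding quantities. Two auxiliary marks are needed. Let $T$ be the distance back to the preceding point of $\Xi$, and let $w=\min(T,1)$. Let $N_z\ge1$ be the number of points of $\Xi$ in $[-z,z]$.

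Define a measure $\mu_z$ by $\int f\,d\mu_z=\langle N_zf/w\rangle$. We call the sequence *complete* if, for every $z$, the marks of $\bigcup_nV_n$ that lie in $L^2(\mu_z)$ are dense there. For $0<\epsilon<1$ put

$$G^\epsilon=G\,\mathbf 1_{w\ge\epsilon},\qquad m(\epsilon)=\langle\mathbf 1_{w<\epsilon}\rangle,\qquad \delta_n(z,\epsilon)^2=\inf_\Phi\int_0^z\!\!\int(\Phi-G^\epsilon)^2d\mu_z\,dx, \tag{18}$$

where the infimum is over trial functions built from $V_n$.

Since $w>0$, we have $m(\epsilon)\to0$ as $\epsilon\to0$. Since $\langle N_z\rangle<\infty$, the function $G^\epsilon$ is square integrable for $dx\,d\mu_z$ on $[0,z]$. Finite sums of products $c(x)f$ with bounded $c$ are dense in that space. Completeness therefore implies $\delta_n(z,\epsilon)\to0$ as $n\to\infty$.

**Theorem 2.** *For all $z$ and $\epsilon$,*

$$\Delta_n^2:=\int_0^\infty\|G_n-G\|^2dx\le4\big[\sqrt{z+1}\,\delta_n(z,\epsilon)+z\,m(\epsilon)+L_1(z)\big]. \tag{19}$$

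*If the sequence is complete, then $\Delta_n\to0$. The errors in the chord statistics obey*

$$\int_0^\infty(P_n-P_1)^2dz\le\frac{\Delta_n^2}{\nu},\qquad \int_0^\infty|Q_n-P_1|\,dz\le\frac{2\Delta_n}{\nu},\qquad \sup_{z\ge0}e_n(z)\le2\Delta_n. \tag{20}$$

*For a complete sequence, the best bounds $L^+$ and $L^-$ available from $V_n$ converge monotonically to $L_1(z)$ at each $z$.*

*Proof.* Put $H=G_n-G$, so that $AH=r_n$ by Eq. (7).

We first bound the residual. If $t$ is the first point of $\Xi$ in $(0,x]$, then $C_H(x)=r_n(x-t,\omega_t)$. If there is no such point, $C_H(x)=0$. A point $t>0$ is the first exactly when $T(\omega_t)\ge t$. Hence

$$e_n(x)=\int_0^x\big\langle\mathbf 1_{T\ge t}\,r_n(x-t)^2\big\rangle\,dt.$$

Integrate over $0<x<z+1$, keeping only the region $t<1$, $x-t<z$. Since $e_n\le1$,

$$\int_0^z\langle w\,r_n^2\rangle\,dx\le z+1. \tag{21}$$

Now apply Eq. (14) to $H$. The residual is orthogonal to $V_n$, so for any trial function $\Phi$,

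$$e_n(z)+\int_0^z\|H\|^2dx=2\int_0^z(H,r_n)\,dx=2\int_0^z(\Phi-G,r_n)\,dx.$$

Where $G(x)\ne0$ there is no crossing in $(0,x]$, and so $r_n(x)=H(x)$. It follows that

$$(\Phi-G,r_n)=(\Phi-G^\epsilon,r_n)-(G-G^\epsilon,H).$$

The first term is bounded by the Schwarz inequality with weight $w$, using Eq. (21) and $N_z\ge1$. For the second we use

$$2|(G-G^\epsilon,H)|\le2m(\epsilon)+\tfrac12\|H\|^2.$$

Taking the infimum over $\Phi$ gives

$$e_n(z)+\tfrac12\int_0^z\|H\|^2dx\le2\sqrt{z+1}\,\delta_n+2z\,m(\epsilon). \tag{22}$$

Long chords are controlled by Theorem 1. From Eq. (17) and $\int_0^\infty\|G_n\|^2\le\phi_1$, we get $\int_z^\infty\|G_n\|^2\le L_1(z)+e_n(z)$. From Eqs. (1) and (5), $\int_z^\infty\|G\|^2=L_1(z)$. Therefore

$$\int_z^\infty\|H\|^2dx\le4L_1(z)+2e_n(z).$$

Adding $\int_0^z\|H\|^2$ and using Eq. (22) proves Eq. (19). For a complete sequence we let $n\to\infty$, then $\epsilon\to0$, then $z\to\infty$, and obtain $\Delta_n\to0$.

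The first estimate in Eq. (20) follows from $\|\chi_d\|^2=\nu$. The second follows from

$$\nu|Q_n-P_1|\le\|H\|\,(\|G_n\|+\|G\|)$$

and the Schwarz inequality, since both $\int_0^\infty\|G_n\|^2$ and $\int_0^\infty\|G\|^2$ are at most $\phi_1\le1$. The third follows from the second, because $e_n(z)=\nu\int_0^z(P_1-Q_n)\,dx$.

It remains to treat the optimized bounds. They are monotone because the spaces increase. The upper one converges because $L^+(z;G_n)=L_1(z)+e_n(z)$.

For the lower one, note that $I-A\Phi+\Phi-G=-(A-1)(\Phi-G)$. It is enough to make this small in mean square on $[0,z]$. Let $N$ be the number of points of $\Xi$ in $(0,z]$. At each of them $N\le N_z(\omega_t)$, and their values of $w$ sum to at most $z+1$. Equation (3) and the Schwarz inequality give

$$\begin{aligned}\int_0^z\|(A-1)(\Phi-G)\|^2dx&\le E\big[N\,C_{|\Phi-G|}^2\big]\\&\le2(z+1)\int_0^z\!\!\int(\Phi-G^\epsilon)^2d\mu_z\,dx+2E\big[N\,C_{G-G^\epsilon}^2\big].\end{aligned}$$

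The variable $C_{G-G^\epsilon}$ is zero or one, and in each realization it vanishes for small $\epsilon$. The last term thus tends to zero with $\epsilon$ by dominated convergence. For fixed $\epsilon$, the preceding term can be made arbitrarily small by completeness. ∎

## V. Chord functions of level-cut Gaussian random fields

Along a line, a stationary Gaussian field is a stationary Gaussian process $y(x)$. We take it to have mean zero, unit variance and correlation function $g(x)=\int_0^\infty F(k)\cos kx\,dk$, and write $\gamma^2=-g''(0)$. Phase 1 is the set $y\le\beta$. Our hypothesis is

$$\int_0^\infty k^{2+\eta}F(k)\,dk<\infty\quad\text{for some }0<\eta\le2. \tag{23}$$

This is only slightly stronger than requiring a finite specific surface, which corresponds to $\eta=0$. No rate of decay of $g$ is required.

All four correlation functions of Ref. [1] satisfy Eq. (23) with any $\eta<1$. They are

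$$g_a=(1+x/\ell)e^{-x/\ell},\qquad g_b=e^{-x^2/\ell^2},\qquad g_d=\frac{\sin k_0x}{k_0x},\qquad g_c=g_ag_d.$$

They include the narrow-band case $g_d$, for which the IIA fails.

We use the following standard facts [11,21].

1. Equation (23) gives $E[y'(x)-y'(0)]^2\le Cx^\eta$. Hence $y'$ is Hölder continuous with any exponent $\alpha<\eta/2$, and by Fernique's theorem its Hölder norm on a bounded interval has finite exponential moments of all orders.
2. Almost surely, $y'\ne0$ at every crossing.
3. A Gaussian process with a spectral density is mixing, so all chords are finite. Its values and slopes at distinct points have nondegenerate joint distributions.
4. Rice's formula holds with weights. The density of pairs of crossings at $0$ and $x>0$, counted with a weight $W$, is

$$\pi_x\,E\big[\,|y'(0)y'(x)|\,W\ \big|\ y(0)=y(x)=\beta\,\big],\qquad \pi_x=\frac{e^{-\beta^2/(1+g)}}{2\pi\sqrt{1-g^2}}. \tag{24}$$

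The analogous formula holds for one crossing. We need these formulas only when $W$ is a polynomial in finitely many Gaussian variables, multiplied by indicators of open intervals.

Choose a sequence $\xi_1=y'(0),\xi_2,\xi_3,\dots$ of values of the field at fixed points, or of its derivatives when they are continuous, that together determine the path. Values on a dense set of points always suffice. For $g_b$ and $g_d$ the paths are analytic, and one may use just the successive derivatives at the crossing.

Let $V_n$ be spanned by the products of a type indicator ($\chi_d$ or $\chi_u$) with a monomial of degree at most $n$ in $\xi_1,\dots,\xi_n$. The space $V_0$ gives the independent interval formulas of Sec. III.

**Theorem 3.** *Under Eq. (23), for every threshold $\beta$, the marks in $V_n$ are admissible and the sequence $V_n$ is complete. Hence Theorems 1 and 2 apply.*

*Proof.* Each mark is bounded by a positive polynomial $\Pi$ in the $\xi_i$. The diagonal terms in Eq. (4) have a finite mean by the one-point Rice formula. For the other terms we must show that Eq. (24), with $W=\Pi(\omega)\Pi(\omega_x)$, is integrable over $0<x\le1$. On this interval $1+g$ is bounded below and $\pi_x=O(1/x)$.

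The conditioning fixes the two independent variables $[y(0)+y(x)]/2=\beta$ and $[y(x)-y(0)]/2=0$. The first has variance bounded below. Therefore any centered variable $X$, jointly Gaussian with $y$, has conditional mean and standard deviation $O(\sqrt{\operatorname{Var}X})$.

Under the conditioning, $y'(0)$ coincides with $y'(0)-[y(x)-y(0)]/x$, whose unconditional variance is $O(x^\eta)$. The same holds for $y'(x)$. By Hölder's inequality, Eq. (24) is $O(x^{\eta-1})$, which is integrable. This proves admissibility, including the second-moment assumption of Sec. II.

For completeness, fix $k$ and $z$, and put $D=y'(0)$. Let $\Lambda$ be one plus the sum of the $C^{1,\alpha}$ norm of $y$ on $[-1,1]$ and the suprema of $|\xi_1(\omega_t)|,\dots,|\xi_k(\omega_t)|$ over $0\le t\le1$. It has finite exponential moments of all orders. For $t\in\Xi\cap(0,1]$,

$$|D(\omega_t)|\le\Lambda\,w(\omega_t)^\alpha. \tag{25}$$

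This is obvious if $w=1$. Otherwise Rolle's theorem gives a zero of $y'$ within distance $w$ of $t$.

Choose an integer $q\ge1/\alpha$. Then $D^{2q}/w\le\Lambda^{2q}w$, and the values of $w$ in $(0,1]$ sum to at most 2. Let $N^*$ be the number of crossings in $[-z,z+1]$. Since $N^*$ has a finite second moment,

$$\int D^{2q}e^{|\xi_1|+\dots+|\xi_k|}\,d\mu_z\le2E\big[N^*\Lambda^{2q}e^{\Lambda}\big]<\infty. \tag{26}$$

Thus, for each type indicator $\chi$, the marks $\chi D^q\times(\text{polynomial})$ lie in $L^2(\mu_z)$. They also lie in $\bigcup_nV_n$.

Suppose $Y\in L^2(\mu_z)$ is orthogonal to all of them, and consider the signed measure $Y\chi D^q\,d\mu_z$. By Eq. (26) and the Schwarz inequality, it integrates $\exp(\frac12\sum_{i\le k}|\xi_i|)$ absolutely. The Laplace transform of its marginal on $(\xi_1,\dots,\xi_k)$ is therefore analytic for $|\operatorname{Re}\lambda_i|<\frac12$. All its derivatives vanish at the origin, so the marginal is zero.

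This holds for every $k$, and the $\xi_i$ determine the path, so the signed measure is zero. Since $D\ne0$ at crossings, $Y=0$ on every type. ∎

The coefficients of Eq. (8) can be written in closed form. For standard normal variables $U_1,U_2$ with correlation $\rho$, let $\Psi(a,b;\rho)=E[(a+U_1)_+(b+U_2)_+]$. In terms of the univariate and bivariate normal distribution functions $\mathcal N$ and $\mathcal N_2$,

$$\Psi=(ab+\rho)\mathcal N_2(a,b;\rho)+b\,\mathcal N'(a)\mathcal N(\tilde b)+a\,\mathcal N'(b)\mathcal N(\tilde a)+\sqrt{1-\rho^2}\,\mathcal N'(a)\mathcal N'(\tilde b), \tag{27}$$

where $\tilde a=(a-\rho b)/\sqrt{1-\rho^2}$ and $\tilde b=(b-\rho a)/\sqrt{1-\rho^2}$. Indeed, the two sides agree at $\rho=0$, and both have $\rho$-derivative $\mathcal N_2$.

Take the generating marks $\chi e^{\lambda\cdot\xi}$ and $\chi'e^{\lambda'\cdot\xi}$, and set

$$X_1=\mp y'(0),\qquad X_2=\mp y'(x),\qquad Z=\lambda\cdot\xi(\omega)+\lambda'\cdot\xi(\omega_x),$$

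with the upper sign at a down-crossing. Given $y(0)=y(x)=\beta$, let $\sigma_1,\sigma_2$ and $\rho$ be the standard deviations and correlation of $X_1,X_2$. Put $a_i=[EX_i+\operatorname{Cov}(X_i,Z)]/\sigma_i$, with all moments conditional. The factor $e^Z$ only shifts the means, so Eq. (24) gives

$$K(x)=\pi_x\,e^{EZ+\frac12\operatorname{Var}Z}\,\sigma_1\sigma_2\,\Psi(a_1,a_2;\rho). \tag{28}$$

For $B$ we condition only on $y(0)=\beta$, take $X_2=\beta-y(z)$ and $\lambda'=0$, and obtain

$$B(z)=\mathcal N'(\beta)\,e^{EZ+\frac12\operatorname{Var}Z}\,\sigma_1\,\partial_{a_2}\Psi(a_1,a_2;\rho). \tag{29}$$

Polynomial marks are recovered by differentiating at $\lambda=\lambda'=0$. The entries of $M$ are moments of a Gaussian vector restricted to a half-space.

As an example, take $\beta=0$, let $\Xi$ be the down-crossings, and use the marks $f_0=1$ and $f_1=|y'(0)|/\gamma$. This is the first correction to the IIA, and all its coefficients are elementary. Here $\nu=\gamma/2\pi$. Define

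$$\sigma^2=\gamma^2-\frac{g'^2}{1-g^2},\qquad \rho\,\sigma^2=-g''-\frac{g\,g'^2}{1-g^2},\qquad \kappa=\frac{-g'}{\gamma\sqrt{1-g^2}}.$$

Then

$$M=\nu\begin{pmatrix}1&\sqrt{\pi/2}\\ \sqrt{\pi/2}&2\end{pmatrix},\qquad B=\nu\begin{pmatrix}(1+\kappa)/2\\[2pt] \big[\arccos(-\kappa)+\kappa\sqrt{1-\kappa^2}\big]/\sqrt{2\pi}\end{pmatrix},$$

$$K_{ij}=\frac{\sigma^2(\sigma/\gamma)^{i+j}}{2\pi\sqrt{1-g^2}}\,J_{ij}. \tag{30}$$

With $\psi=\arccos(-\rho)$, the functions $J_{ij}=E[(U_1)_+^{i+1}(U_2)_+^{j+1}]$ are

$$J_{00}=\frac{\sqrt{1-\rho^2}+\rho\psi}{2\pi},\qquad J_{01}=J_{10}=\frac{(1+\rho)^2}{2\sqrt{2\pi}},\qquad J_{11}=\frac{(1+2\rho^2)\psi+3\rho\sqrt{1-\rho^2}}{2\pi}.$$

The resulting estimate is $P_V=c_0+\sqrt{\pi/2}\,c_1$. The rigorous bound is $L_1(z)\le\phi_1-\int_0^zc^TMc\,dx$.

## VI. Extension to two-cut, intersection and union models

Many materials are modeled with more than one threshold or more than one field [1,3,22]. Let $y_1,\dots,y_m$ be independent fields, each satisfying Eq. (23) and each with finitely many thresholds. The thresholds divide $\mathbb R^m$ into boxes. Let phase 1 be the set where $(y_1,\dots,y_m)$ lies in a chosen nonempty, proper union of these boxes. This includes Berk's two-cut model and all finite intersections and unions of independent level-cut models.

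Almost surely, two fields never cross thresholds at the same point. The *type* of an interface point records which field crosses which threshold, the direction of crossing, and the intervals that contain the other fields. There are finitely many types. Start the list $\xi_i$ with all the $y_l(0)$ and $y_l'(0)$, continue it so that it determines all the paths, and define $V_n$ as before.

*Theorem 3 holds for all these models.* The fields are jointly mixing, so the chords are again finite. Only two additions to the proof are needed.

First, admissibility now involves two further kinds of pair. If the crossings at $0$ and $x$ belong to different fields, we condition on independent standard normal variables, and the Rice density is bounded. If they belong to different thresholds of one field, the joint density of the two values is $O(x^{-1}e^{-c/x^2})$ for some $c>0$. The conditional means are $O(1/x)$, so the Rice density is again bounded.

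Second, for a type in which $y_j$ crosses $\beta$, we replace $D$ by the polynomial

$$D=y_j'(0)\prod_{(l,\beta')\ne(j,\beta)}\big[y_l(0)-\beta'\big], \tag{31}$$

where the product runs over all other pairs of a field and one of its thresholds. It is almost surely nonzero on that type. We let $\Lambda$ include the norms of all the fields.

If $w<1$, the preceding point of $\Xi$ is a crossing of some pair $(l,\beta')$. If that pair is $(j,\beta)$, the slope factor is at most $\Lambda w^\alpha$ by Rolle's theorem. Otherwise the factor $y_l-\beta'$ is at most $\Lambda w$ in absolute value. Every other factor is $O(\Lambda)$. Thus Eq. (25) holds with $\Lambda$ replaced by a constant times a fixed power of $\Lambda$. Equation (26), for the type in question, and the rest of the proof follow as before.

The coefficients remain explicit. For the generating marks they factor over the independent fields. Each field contributes a slope factor or an interval constraint at each of the two points, so only normal integrals of dimension at most two occur.

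## VII. Application to porous and composite materials

The tungsten-silver model of Ref. [1] is a single-cut field with correlation function $g_c$. The Fontainebleau sandstone model is an intersection of five such fields. Both are covered by the results above.

Chord functions are measured as histograms. For a bin width $h$, the approximation of order $n$ is

$$p_{n,h}(z)=\frac{Q_n(z)-Q_n(z+h)}{h}.$$

In the Gaussian models the exact density $p_1$ exists, since the chord distribution is dominated by $R_{du}(z)\,dz$. Let $p_{1,h}(z)=h^{-1}\int_z^{z+h}p_1$ be the exact histogram. Equation (20) gives

$$\int_0^\infty|p_{n,h}-p_{1,h}|\,dz\le\frac{4\Delta_n}{\nu h}. \tag{32}$$

The histograms therefore converge in total variation for every bin width. Since $p_{1,h}\to p_1$ in $L^1$, they converge to $p_1$ itself if $h\to0$ with $\Delta_n/h\to0$.

Negative values can be removed without loss. The function $Q_n$ is nonnegative, and replacing it by its decreasing rearrangement does not increase its $L^1$ distance from the decreasing function $P_1$ [23]. The resulting histogram is nonnegative and still satisfies Eq. (32).

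Finally, the bounds of Sec. IV enclose the chord distribution itself. By Eq. (1) and the monotonicity of $P_1$, for $0<h\le z$,

$$\frac{L^-(z)-L^+(z+h)}{\nu h}\le P_1(z)\le\frac{L^+(z-h)-L^-(z)}{\nu h}. \tag{33}$$

With the optimized bounds, both sides tend to $P_1(z)$ as $n\to\infty$ and then $h\to0$. A discrepancy between a model and an image can thus be separated from the error of the approximation.

## VIII. Conclusion

We have shown that the independent interval approximation is the lowest order of a convergent scheme. At every order one solves a finite system of renewal equations, with a kernel given by bivariate normal functions. For level-cut Gaussian models satisfying Eq. (23), including two-cut, intersection and union models, the cumulative chord distribution converges in the mean over the whole half-line. The lineal-path function is approached uniformly from above, and three-point functions complete a convergent two-sided enclosure. Neither the order of the correlation functions nor the dimension of the integrals grows with the accuracy or the chord length. What grows is the size of the matrix.

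The results have limits. Equation (19) reduces the error to a problem of polynomial approximation, but we have not derived an explicit rate in $n$, and the dimension of $V_n$ increases quickly. The optimized bounds improve monotonically, whereas $P_n$ is only proved to converge. The errors are absolute, so no claim is made about persistence exponents. We have not tested the scheme numerically. Finding how few marks are needed in practice, starting from Eq. (30), is a natural next step.

## References

[1] A. P. Roberts and S. Torquato, Phys. Rev. E **59**, 4953 (1999).

[2] S. Torquato and B. Lu, Phys. Rev. E **47**, 2950 (1993).

[3] A. P. Roberts, Phys. Rev. E **56**, 3203 (1997).

[4] S. O. Rice, Bell Syst. Tech. J. **23**, 282 (1944); **24**, 46 (1945).

[5] J. A. McFadden, IRE Trans. Inf. Theory **2**, 146 (1956); **4**, 14 (1958).

[6] B. Derrida, V. Hakim, and R. Zeitak, Phys. Rev. Lett. **77**, 2871 (1996).

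[7] S. N. Majumdar, C. Sire, A. J. Bray, and S. J. Cornell, Phys. Rev. Lett. **77**, 2867 (1996).

[8] C. Sire, Phys. Rev. E **78**, 011121 (2008), arXiv:0805.1564.

[9] G. Lindgren, K. Podgórski, and I. Rychlik, arXiv:2007.14220.

[10] H. Bengtsson and K. Podgórski, arXiv:2410.06000.

[11] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009), Chaps. 1–3, 5 and 6.

[12] J. Durbin, J. Appl. Probab. **22**, 99 (1985); I. Rychlik, Stat. Probab. Lett. **5**, 425 (1987).

[13] C. Mercadier, Adv. Appl. Probab. **38**, 149 (2006); G. Lindgren, Stat. Sci. **34**, 100 (2019).

[14] A. Estrade, I. Iribarren, and M. Kratz, Extremes **15**, 333 (2012).

[15] P. H. Madsen and S. Krenk, J. Appl. Mech. **51**, 674 (1984); S. R. K. Nielsen, J. Sound Vib. **137**, 305 (1990).

[16] E. H. Thiede, D. Giannakis, A. R. Dinner, and J. Weare, J. Chem. Phys. **150**, 244111 (2019).

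[17] S. Gallot, J. Appl. Probab. **3**, 556 (1966); I. Benjamini, R. Pemantle, and Y. Peres, Ann. Probab. **23**, 1332 (1995).

[18] O. Ditlevsen, J. Eng. Mech. **110**, 282 (1984).

[19] M. Doi, J. Phys. Soc. Jpn. **40**, 567 (1976).

[20] D. J. Daley and D. Vere-Jones, *An Introduction to the Theory of Point Processes*, Vol. II, 2nd ed. (Springer, 2008), Chap. 13.

[21] H. Cramér and M. R. Leadbetter, *Stationary and Related Stochastic Processes* (Wiley, 1967).

[22] N. F. Berk, Phys. Rev. A **44**, 5069 (1991).

[23] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (American Mathematical Society, 2001), Theorem 3.5.
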